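\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Qcl}{\mathscr{Q}}
\newcommand{\Mcl}{\mathscr{M}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\theory}{\mathbb{T}}
\newcommand{\Sub}{\mathbb{S}}
\newcommand{\Path}{\mathbb{P}}
\newcommand{\Struct}{\mathbf{Struct}}
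\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\emb}{\rightarrowtail}
\newcommand{\bisim}{\leftrightarrow}

\begin{document}

\title[Arboreal adjunctions and definable closures]
{Finitely accessible arboreal adjunctions and definable closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arboreal categories, and more generally wooded categories, carry
back-and-forth games that can be transferred to structures along an
adjunction. Reggio and Riba proved that, if the adjunction is finitely
accessible and detects path embeddings, these games cannot separate
structures that are equivalent in infinitary first-order logic.

We give a short proof of their theorem, which also shows that no assumption
on paths or on their embeddings is needed. The definable closure of a tuple
is an equaliser, so the right adjoint turns it into an embedding, and
Duplicator wins by copying moves along the resulting partial isomorphisms.
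\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By a theorem of Karp~\cite{karp}, two structures agree on the infinitary
logic $\Lang_\infty=\Lang_{\infty,\omega}$ exactly when Duplicator can
survive forever in the Ehrenfeucht--Fra\"iss\'e game between them. Game
comonads~\cite{adw,as} and arboreal categories~\cite{arboreal} place this
game in a large family. A member of the family is specified by a right
adjoint $R\colon\E\to\C$ defined on a category of structures. To compare $M$
and $N$, the players build longer and longer \emph{paths} embedded in $RM$
and~$RN$. Here ``embedded'' refers to a factorisation system on $\C$, and the
categories in which such games are played are called \emph{wooded}.

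The main theorem of Reggio and Riba~\cite[Theorem~3.29]{rr} bounds the power
of these games. If the adjunction is finitely accessible and ``detects path
embeddings'', then
\[
  \text{$M,N$ equivalent in $\Lang_\infty$}
  \quad\Longrightarrow\quad
  \text{$RM,RN$ back-and-forth equivalent in $\C$.}
\]
Their proof, the only one we know of, is syntactic. It describes the ordinal
ranks of positions by Hintikka formulae in a signature for $\C$, and
translates these along $R$ by Gabriel--Ulmer duality. The Hintikka formulae
must express that an arrow is an embedding. This requires a second family of
formulae, for embeddings of structures, and a second translation, along the
left adjoint, by Hodges' word-constructions.

The aim of this note is to prove the theorem by exhibiting a strategy, with
no ranks and no translation of formulae. The idea can be seen on the orders
$M=(\mathbb{Q},<)$ and $N=(\mathbb{R},<)$. A finite partial isomorphism
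between them is a span as on the left, and we may apply $R$ to it.
\[
\begin{tikzcd}[column sep=small]
& U \arrow{dl}[swap]{i} \arrow{dr}{j} & \\
M & & N
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[column sep=small]
& RU \arrow{dl}[swap]{Ri} \arrow{dr}{Rj} & \\
RM & & RN
\end{tikzcd}
\]
If $Ri$ and $Rj$ are embeddings, Duplicator can copy any move made inside
$RU$ from one side to the other. When Spoiler moves outside $RU$, Duplicator
first enlarges $U$, and then copies.

\subsubsection*{Technical overview of the proof}
To make this work in general we need substructures $U$ that belong to $\E$,
that are controlled by finite tuples, and whose inclusions are sent by $R$ to
embeddings. We take the \emph{first-order definable closures} of finite
tuples. By compactness, these are equalisers in $\E$. Right adjoints preserve
equalisers, and an equaliser is an embedding for \emph{every} proper
factorisation system. Thus the embeddings of $\C$ never have to be described,
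and the detection hypothesis is not used.

Pushing a back-and-forth system forward along a functor is an idea of
Feferman~\cite{feferman}, developed by Eklof~\cite{eklof}. Its categorical
form, due to Beke and Rosick\'y~\cite[\S2]{br}, is the closest precedent for
our argument. They work with spans of monomorphisms, which need not be
embeddings in a wooded category. The compactness argument is classical too.
It is a form of the textbook description of definable closure by
automorphisms, and the link between definability and agreement of
homomorphisms is familiar from the theory of epimorphisms, see
\cite{bacsich} and~\cite[\S3]{mrw}. What is new here is the combination of
these two ideas and its application to wooded categories.

\subsubsection*{Organisation of the paper}
Standard facts are collected in~\S\ref{sec:prelim}. The games are defined
in~\S\ref{sec:bfe}, where we also state the main result,
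Theorem~\ref{thm:main}. Its proof takes up
\S\S\ref{sec:dcl}--\ref{sec:proof} and uses no result of~\cite{rr}. As a
complement, we show in~\S\ref{sec:rank} that the definability of ranks, which
in~\cite{rr} is the route to the theorem, follows from the same argument.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Structures and infinitary logic}
Throughout, $\Sigma$ is a many-sorted signature with any set of finitary
function and relation symbols, and $\Struct(\Sigma)$ is the category of
$\Sigma$-structures and homomorphisms. Sorts may be empty, and tuples are
always finite. We shall use the compactness theorem: a set of first-order
sentences has a model if each of its finite subsets does.%
\footnote{This reduces to the one-sorted case. Code a structure by the
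disjoint union of its sorts and one extra point, with predicates for the
sorts and for the graphs of the functions.}

The logic $\Lang_\infty(\Sigma)$ extends first-order logic by set-indexed
conjunctions and disjunctions, each formula having finitely many free
variables. Let $\vec a$ in $M$ and $\vec b$ in $N$ be tuples of the same
sorts. We write $(M,\vec a)\equiv(N,\vec b)$ if they satisfy the same
first-order formulae, and $(M,\vec a)\equiv_\infty(N,\vec b)$ if they satisfy
the same formulae of $\Lang_\infty(\Sigma)$. The following is one half of
Karp's theorem.

\begin{fact}
\label{fact:karp}
If $(M,\vec a)\equiv_\infty(N,\vec b)$, then for every $\vec c$ in $M$ there
is $\vec d$ in $N$ such that
$(M,\vec a\vec c)\equiv_\infty(N,\vec b\vec d)$.
\end{fact}

\begin{proof}
Otherwise, choose for each $\vec d$ of the right sorts a formula
$\varphi_{\vec d}(\vec x,\vec y)$ that is true of $\vec a\vec c$ and false of
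$\vec b\vec d$. Then $(\exists\vec y)\bigwedge_{\vec d}\varphi_{\vec d}$ is
true of $\vec a$ and false of $\vec b$.
\end{proof}

\subsection{Cartesian theories}
A theory $\theory$ is \emph{cartesian} if it is a well-ordered set of axioms
$(\forall\vec x)(\psi\to\varphi)$, where $\psi$ and $\varphi$ are built from
atomic formulae by finite conjunctions and by existential quantifiers whose
witnesses the earlier axioms prove to be unique. Its models form a full
subcategory $\Mod(\theory)$ of $\Struct(\Sigma)$. We only need that $\theory$
is first-order and has the following well-known property.

\begin{fact}
\label{fact:limits}
$\Mod(\theory)$ is closed under limits in $\Struct(\Sigma)$.
\end{fact}

\begin{proof}
Let $M$ be the limit of a diagram of models $M_s$, with projections $\pi_s$.
For each subformula $\chi$ of a formula $\psi$ or $\varphi$ as above,
$M\models\chi(\vec a)$ if and only if $M_s\models\chi(\pi_s\vec a)$ for
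all~$s$. This follows by induction on $\chi$. At an existential quantifier,
the witnesses in the $M_s$ are unique and homomorphisms send witnesses to
witnesses, so they form a compatible family, that is, an element of $M$.
Hence the axioms hold in~$M$.
\end{proof}

\subsection{Locally finitely presentable categories}
An object $X$ is \emph{finitely presentable} if $\hom(X,-)$ preserves
filtered colimits. A cocomplete category is \emph{locally finitely
presentable} (\emph{lfp}) if all its objects are filtered colimits of members
of some set of finitely presentable objects. An lfp category is complete, and
in it directed colimits commute with finite limits
\cite[Remark~1.56 and Proposition~1.59]{ar}.

\subsection{Factorisation systems}
A \emph{proper factorisation system} $(\Qcl,\Mcl)$ consists of a class $\Qcl$
of epimorphisms, called \emph{quotients}, and a class $\Mcl$ of
monomorphisms, called \emph{embeddings} and written $\emb$. Every arrow must
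factor as a quotient followed by an embedding. Moreover, $\Mcl$ must be the
class of arrows with the right lifting property against $\Qcl$, and $\Qcl$
the class of arrows with the left lifting property against $\Mcl$.

As is standard~\cite{fk}, embeddings include the isomorphisms and are closed
under composition and pullback, and $g\circ f\in\Mcl$ implies $f\in\Mcl$. We
single out one more property.

\begin{fact}
\label{fact:equaliser}
Every equaliser is an embedding.
\end{fact}

\begin{proof}
Let $j$ be the equaliser of $u$ and $v$, and let $js=te$ with $e\in\Qcl$. As
$e$ is epic, $ut=vt$, so $t=jd$ for some $d$. As $j$ is monic, $de=s$. Thus
$d$ is the required lifting.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Back-and-forth equivalence}
\label{sec:bfe}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

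The definitions in this section are those of~\cite{arboreal}
and~\cite[\S3]{rr}.

\subsection{Paths and games}
A \emph{wooded category} is a locally small, well-powered category $\C$ with
an initial object $\mathbf{0}$ and a proper factorisation system for which
pullbacks of quotients along embeddings exist and are quotients. Arboreal
categories are examples.

The embeddings into an object $X$ are preordered by setting $m\leq n$ when
$m$ factors through~$n$. Let $\Sub X$ be the associated poset, whose elements
we identify with their representatives. An object $P$ is a \emph{path} when
$\Sub P$ is finite and linearly ordered. The embeddings into $X$ whose
domains are paths, or \emph{path embeddings}, form a subposet $\Path X$ of
$\Sub X$. We write $\prec$ for its covering relation.

The poset $\Path X$ has a least element $\bot_X$, namely the embedding part
of $\mathbf{0}\to X$. Indeed, by the lifting property $\bot_X$ is least in
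$\Sub X$, so its domain has a single $\Mcl$-subobject and is a path.

\begin{lemma}
\label{lem:segment}
Let $j\colon X\emb Y$ be an embedding. The map $p\mapsto j\circ p$ is an
order isomorphism from $\Path X$ onto the set of those $m\in\Path Y$ that
factor through $j$. It preserves and reflects $\prec$, and sends $\bot_X$
to~$\bot_Y$.
\end{lemma}

\begin{proof}
An arrow $p$ is a path embedding if and only if $j\circ p$ is one, and
$p\leq p'$ if and only if $j\circ p\leq j\circ p'$, because $j$ is monic. The
last assertion holds because the image is downward closed in $\Path Y$.
\end{proof}

\begin{definition}
The \emph{positions} of the game $\G(X,Y)$ are the elements $(m,n)$ of
$\Path X\times\Path Y$. Call a position \emph{matched} if $m$ and $n$ have
isomorphic domains. Play starts at $(\bot_X,\bot_Y)$. In each round, Spoiler
replaces one coordinate by an element covering it, and Duplicator must do the
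same with the other coordinate.

The objects $X$ and $Y$ are \emph{back-and-forth equivalent}, written
$X\bisim Y$, if Duplicator has a strategy that always provides a reply and
keeps all positions matched, the initial one included.
\end{definition}

\subsection{Main result}
A \emph{finitely accessible wooded adjunction} is an adjunction $L\dashv R$,
with $R\colon\E\to\C$, such that $\C$ is wooded, both categories are lfp, and
$R$ preserves filtered colimits.

\begin{theorem}
\label{thm:main}
Let $\E=\Mod(\theory)$ for a cartesian theory $\theory$ in $\Sigma$, and let
$R\colon\E\to\C$ be the right adjoint of a finitely accessible wooded
adjunction. Then, for all $M,N\in\E$,
\[
  M\equiv_\infty N \quad\Longrightarrow\quad RM\bisim RN.
\]
\end{theorem}

\begin{remark}
\label{rem:detect}
This contains \cite[Theorem~3.29]{rr}. There the adjunction is assumed to
\emph{detect path embeddings in $\Sigma$}, which means that $\E$ is as above
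and, in addition,
\begin{enumerate}[(i)]
\item\label{item:fp} the paths of $\C$ are finitely presentable;
\item\label{item:detect} an arrow $f$ out of a path is an embedding if and
only if $Lf$ is an embedding of $\Sigma$-structures.
\end{enumerate}
Both conditions can fail for Ehrenfeucht--Fra\"iss\'e games: the first over
infinite signatures, the second when equality is taken into account
\cite[Remark~3.25 and Example~3.30]{rr}.
\end{remark}

\begin{example}
The orders $(\mathbb{Q},<)$ and $(\mathbb{R},<)$ are equivalent in
$\Lang_\infty$, but Dedekind completeness separates them in monadic
second-order logic. So no finitely accessible wooded adjunction over
$\Struct(\{<\})$ captures equivalence in the latter logic. This is the
argument of \cite[Example~3.32]{rr}, which now applies whatever the
embeddings of $\C$ may be.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
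\section{Definable closures}
\label{sec:dcl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on, $\E$ and $R$ are as in Theorem~\ref{thm:main}. Let $\vec a$ be a
tuple in $M\in\E$. Its \emph{definable closure} $M_{\vec a}$ consists of the
elements that are the unique solution in $M$ of $\varphi(\vec a,y)$ for some
first-order formula $\varphi$. This is a substructure of $M$ that contains
$\vec a$ and grows when entries are added to $\vec a$. We denote the
inclusion by $i_{\vec a}\colon M_{\vec a}\to M$.

\begin{lemma}
\label{lem:iso}
If $(M,\vec a)\equiv(N,\vec b)$, there is an isomorphism
$\theta_{\vec a,\vec b}\colon M_{\vec a}\to N_{\vec b}$ that sends the
element defined by $\varphi(\vec a,y)$ to the element defined by
$\varphi(\vec b,y)$. Its inverse is $\theta_{\vec b,\vec a}$, and it is
extended by $\theta_{\vec a\vec c,\vec b\vec d}$ whenever
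$(M,\vec a\vec c)\equiv(N,\vec b\vec d)$.
\end{lemma}

\begin{proof}
That $\varphi(\vec x,y)$ has exactly one solution is a first-order property
of $\vec x$. So is the statement that the solutions of
$\varphi_1(\vec x,y),\dots,\varphi_k(\vec x,y)$ satisfy a given atomic
formula, possibly an equality. Hence $\theta_{\vec a,\vec b}$ is a
well-defined homomorphism. The other claims are immediate from its
description.
\end{proof}

The next lemma is the reason for using definable closures.

\begin{lemma}
\label{lem:equaliser}
The structure $M_{\vec a}$ belongs to $\E$, and $i_{\vec a}$ is an equaliser
in $\E$.
\end{lemma}

\begin{proof}
Fix $c\in M\setminus M_{\vec a}$. We first find elementary embeddings
$u_c,v_c\colon M\to K_c$ that agree on $\vec a$ but not on $c$. Take two
constants $e,e'$ for each element $e$ of $M$, and let $\Delta,\Delta'$ be the
corresponding copies of the elementary diagram of $M$. What we need is a
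model $K_c$ of
\[
  \Delta\;\cup\;\Delta'\;\cup\;\{\vec a=\vec a\,',\ c\neq c'\}.
\]
Any finite subset of this theory follows from a sentence
\[
  \varphi(\vec a,c,\vec e\,)\;\wedge\;\varphi(\vec a\,',c',\vec e\,')
  \;\wedge\;\vec a=\vec a\,'\;\wedge\;c\neq c',
\]
where $\vec e$ lists distinct elements other than $\vec a,c$, and
$M\models\varphi(\vec a,c,\vec e\,)$. Since $c\notin M_{\vec a}$, the formula
$(\exists\vec z)\,\varphi(\vec a,y,\vec z)$ has a solution in $M$ other than
$c$. Interpret $c'$ as this solution, $\vec e\,'$ as its witnesses,
$\vec a\,'$ as $\vec a$, and all other constants as the elements they name.
The sentence then holds in $M$, so $K_c$ exists by compactness.

Since $u_c$ and $v_c$ are elementary, $K_c$ is a model of $\theory$, and the
two maps agree on every element definable from $\vec a$. Therefore
$i_{\vec a}$ is the equaliser in $\Struct(\Sigma)$ of
\[
  \langle u_c\rangle_c,\ \langle v_c\rangle_c\;\colon\;
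  M\;\rightrightarrows\;\prod_{c\in M\setminus M_{\vec a}}K_c .
\]
By Fact~\ref{fact:limits}, both the product and the equaliser lie in the full
subcategory $\E$.
\end{proof}

\begin{remark}
The substructure generated by $\vec a$ would not do. In the monoid
$(\mathbb{Z},+,0)$, the element $1$ generates $\mathbb{N}$, whose inclusion
is epic and so is not an equaliser (cf.\ \cite[Remark~3.27]{rr}). The
definable closure of $1$ is all of $\mathbb{Z}$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main result}
\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Being a right adjoint, $R$ preserves equalisers. By
Lemma~\ref{lem:equaliser} and Fact~\ref{fact:equaliser}, each arrow
\[
  Ri_{\vec a}\colon R(M_{\vec a})\emb RM
\]
is therefore an embedding. These embeddings account for all possible moves:

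\begin{lemma}
\label{lem:cover}
Every path embedding $m\colon P\emb RM$ factors through some $Ri_{\vec c}$.
\end{lemma}

\begin{proof}
The structure $M$ is the directed union of the $M_{\vec c}$. It is thus their
colimit in $\Struct(\Sigma)$, and so in $\E$. Hence the arrows $Ri_{\vec c}$
form a directed colimit cocone. If $P$ is finitely presentable, as is assumed
in~\cite{rr}, the proof is complete.

In general, let $k_{\vec c}\colon P_{\vec c}\emb P$ be the pullback of
$Ri_{\vec c}$ along $m$. These arrows again form a colimit cocone, as
directed colimits commute with pullbacks in $\C$. They also form a directed
subset of the finite poset $\Sub P$, so one of them, say $k_{\vec c}$, is
greatest. The diagram consists of isomorphisms from $P_{\vec c}$ onwards.
Hence the colimit map $k_{\vec c}$ is an isomorphism, and $m$ factors through
$Ri_{\vec c}$.
\end{proof}

Suppose that $(M,\vec a)\equiv(N,\vec b)$. The \emph{span of
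$(\vec a,\vec b)$} is
\[
  M\xleftarrow{\ i\ }M_{\vec a}\xrightarrow{\ j\ }N,
  \qquad\text{where } i=i_{\vec a}
  \text{ and } j=i_{\vec b}\circ\theta_{\vec a,\vec b}.
\]
Both $Ri$ and $Rj$ are embeddings. We say that a position of $\G(RM,RN)$ is
\emph{supported by $(\vec a,\vec b)$} if it is of the form
\[
  (Ri\circ p,\ Rj\circ p)
  \qquad\text{for some path embedding } p\colon P\emb R(M_{\vec a}).
\]
Such a position is clearly matched. The notion is symmetric in $M$ and $N$,
because $\theta_{\vec a,\vec b}$ has inverse $\theta_{\vec b,\vec a}$. The
following lemma describes one round of the game.

\begin{lemma}
\label{lem:round}
Let $(m,n)$ be supported by $(\vec a,\vec b)$, and let $m'\succ m$ factor
through $Ri_{\vec c}$. If $(M,\vec a\vec c)\equiv(N,\vec b\vec d)$, there is
$n'\succ n$ such that $(m',n')$ is supported by
$(\vec a\vec c,\vec b\vec d)$.
\end{lemma}

\begin{proof}
Let $(i,j)$ and $(i',j')$ be the spans of $(\vec a,\vec b)$ and
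$(\vec a\vec c,\vec b\vec d)$, and write $(m,n)=(Ri\circ p,Rj\circ p)$. By
Lemma~\ref{lem:iso}, the inclusion $k\colon M_{\vec a}\to M_{\vec a\vec c}$
satisfies $i=i'\circ k$ and $j=j'\circ k$. Put $q=Rk\circ p$. Since
$M_{\vec c}\subseteq M_{\vec a\vec c}$, there is an arrow $q'$ such that
\[
  m=Ri'\circ q,\qquad n=Rj'\circ q,\qquad m'=Ri'\circ q'.
\]
By Lemma~\ref{lem:segment} for $Ri'$, the arrows $q,q'$ are path embeddings
and $q\prec q'$. By the same lemma for $Rj'$, the path embedding
$n'=Rj'\circ q'$ covers $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Duplicator keeps the position supported by a pair $(\vec a,\vec b)$ with
$(M,\vec a)\equiv_\infty(N,\vec b)$. At the start the pair of empty tuples
will do, because $M\equiv_\infty N$ and, by Lemma~\ref{lem:segment},
embeddings preserve $\bot$.

Suppose that Spoiler moves from such a position $(m,n)$, by symmetry to some
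$m'\succ m$. Lemma~\ref{lem:cover} gives $\vec c$ such that $m'$ factors
through $Ri_{\vec c}$. Fact~\ref{fact:karp} gives $\vec d$ with
$(M,\vec a\vec c)\equiv_\infty(N,\vec b\vec d)$. Lemma~\ref{lem:round} then
gives a reply $n'\succ n$ such that $(m',n')$ is supported by
$(\vec a\vec c,\vec b\vec d)$. Supported positions are matched, so this
strategy is winning.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definability of ranks}
\label{sec:rank}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section is not needed for Theorem~\ref{thm:main}. By counting the
quantifiers spent in the above strategy, we recover the existence of formulae
defining the ranks of positions \cite[Corollary~9.12]{rr}.

A position has \emph{rank $\geq0$} if it is matched. It has \emph{rank
$\geq\alpha+1$} if it is matched and every move of Spoiler has a reply
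leading to a position of rank $\geq\alpha$. For $\lambda$ a limit ordinal, it
has \emph{rank $\geq\lambda$} if it has rank $\geq\alpha$ for all
$\alpha<\lambda$. By induction on $\alpha$, the relation ``$(m,n)$ has rank
$\geq\alpha$'' between path embeddings is symmetric and transitive. Write
$\equiv^\beta$ for agreement on the formulae of $\Lang_\infty(\Sigma)$ of
quantifier rank at most $\beta$, and put $\alpha^*=\omega\cdot(1+\alpha)$.
Note that $\equiv^{\alpha^*}$ implies~$\equiv$.

\begin{proposition}
\label{prop:rank}
If $(M,\vec a)\equiv^{\alpha^*}(N,\vec b)$, then every position supported by
$(\vec a,\vec b)$ has rank $\geq\alpha$.
\end{proposition}

\begin{proof}
We use induction on $\alpha$, the zero and limit cases being clear. Since
$(\alpha+1)^*=\alpha^*+\omega$, the proof of Fact~\ref{fact:karp} shows that
if $(M,\vec a)\equiv^{(\alpha+1)^*}(N,\vec b)$, then for every $\vec c$ there
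is $\vec d$ with $(M,\vec a\vec c)\equiv^{\alpha^*}(N,\vec b\vec d)$. By
Lemmas~\ref{lem:cover} and~\ref{lem:round}, and by symmetry, every move of
Spoiler has a reply to which the induction hypothesis applies.
\end{proof}

Let $Q$ be a path, and let $\vec g$ be a tuple in $LQ$ such that arrows of
$\E$ out of $LQ$ are determined by their values on $\vec g$. (In the setting
of~\cite{rr}, the model $LQ$ is finitely presented and $\vec g$ is its tuple
of generators.) For $n\colon Q\to RN$, let $\hat n\colon LQ\to N$ be its
transpose.

\begin{corollary}
For each $m\in\Path(RM)$ and each ordinal $\alpha$, there is a formula
$\Theta(\vec x)$ of $\Lang_\infty(\Sigma)$, of quantifier rank at most
$\alpha^*$, such that for all $N\in\E$ and all $n\colon Q\emb RN$,
\[
  N\models\Theta(\hat n(\vec g))
  \quad\Longleftrightarrow\quad
  \text{$(m,n)$ has rank $\geq\alpha$.}
\]
\end{corollary}

\begin{proof}
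Consider $n_s\colon Q\emb RN_s$ and $\vec b_s=\hat n_s(\vec g)$ for $s=1,2$.
Suppose that $(N_1,\vec b_1)\equiv^{\alpha^*}(N_2,\vec b_2)$, and let $(i,j)$
be the span of $(\vec b_1,\vec b_2)$. By Lemma~\ref{lem:equaliser}, $i$ is
the equaliser of some $u,v$. The arrows $u\circ\hat n_1$ and $v\circ\hat n_1$
agree on $\vec g$, so they are equal and $\hat n_1=i\circ h$ for some $h$. As
$j\circ h$ sends $\vec g$ to $\vec b_2$, we also have $\hat n_2=j\circ h$.
Transposing, we see that $(n_1,n_2)$ is supported by $(\vec b_1,\vec b_2)$,
so it has rank $\geq\alpha$ by Proposition~\ref{prop:rank}.

By transitivity, whether $(m,n)$ has rank $\geq\alpha$ depends only on the
$\equiv^{\alpha^*}$-class of $(N,\hat n(\vec g))$. Up to equivalence, the
formulae in a given finite context with quantifier rank at most $\beta$ form
a set, by induction on $\beta$. So there is only a set of
$\equiv^{\alpha^*}$-classes, each defined by a formula of quantifier rank at
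most $\alpha^*$. Take for $\Theta$ the disjunction over the classes of those
$(N,\hat n(\vec g))$ for which $(m,n)$ has rank $\geq\alpha$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec:conc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The bound $\Lang_\infty$ of Reggio and Riba holds for all finitely accessible
wooded adjunctions. The proof uses only that $R$ preserves equalisers and
directed unions, and that $\E$ is an elementary class closed under limits.
The stability of quotients under pullback plays no part in it. The syntactic
method of~\cite{rr} keeps one advantage: its formulae are explicit, and under
suitable finiteness assumptions they are first-order \cite[\S9.3]{rr}. We
have not addressed that refinement.

\end{document}
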